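\documentclass[aps,pre,preprint]{revtex4-1}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Sharp Compression Laws for Breathers and Rogue Waves of a Generalized
Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Using a matrix form of the Darboux transformation, we determine how far the
higher-order terms of a generalized nonlinear Schr\"odinger equation can compress
a breather or a rogue wave, at every order and for all internal parameters. We
prove that each such solution obeys $|q(x+iy,t+is)|\le q_F(iy,is)$ in an explicit
complex tube, where $q_F$ is the fundamental solution with the same eigenvalues.
The bound is attained, and the tube is limited by singularities of $q_F$. For
rogue waves of order $n$ this gives an exact formula for the greatest compression
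rate in time. The rate increases strictly with the strength $\gamma_1\ge0$ of the
higher-order terms. It grows like $n^2$ when $\gamma_1=0$ and like
$|\gamma_1|n^4$ otherwise. For $\gamma_1\ge0$ we also find in closed form the sharp
bound on the second time derivative of the envelope, which gives a lower bound on
the lifetime of every peak.
\end{abstract}

\maketitle

\section{Introduction}

A rogue wave (RW) is a large and brief excitation of an otherwise regular
background. Its standard model is the Peregrine solution \cite{peregrine} of the
focusing nonlinear Schr\"odinger (NLS) equation, which has been observed in optical
fibers \cite{kibler}, water tanks \cite{chabchoub}, and plasmas \cite{bailung}.
Two basic questions about such an event are how high it can be and how short it
can be.

Much is known about the first question. RWs of all orders have been constructed
\cite{aas,guo,ohta}, and their patterns for large parameters \cite{yang} and their
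limit at large order \cite{blm} have been described. The fundamental RW of order
$n$ is $2n+1$ times as high as the background \cite{height}. There are similar
height formulas for breathers, also of extended NLS equations \cite{chin}, and for
finite-gap solutions, where the formula is a sharp upper bound \cite{bertola}.

The second question is most interesting when higher-order effects are present,
because they change the time scale of a wave without changing its maximal height.
We consider the generalized NLS equation (GNLSE) of Lakshmanan, Porsezian, and
Daniel \cite{lpd},
\begin{equation}\label{gnls}
iq_t+q_{xx}+2|q|^2q+\gamma_1\left(q_{xxxx}+6q_x^2q^*+4q|q_x|^2+8|q|^2q_{xx}
+2q^2q^*_{xx}+6|q|^4q\right)=0,
\end{equation}
which models biquadratic Heisenberg spin chains and ultrashort optical pulses. The
real constant $\gamma_1$ measures the higher-order effects. Wang, Porsezian, and He
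\cite{wph} constructed its first-order breather and its RWs up to third order. They
found that a first-order RW on a background of amplitude $c$ is compressed in time
by the factor $1+6\gamma_1c^2$. For the second and third orders, which are not
rescaled NLS solutions, they showed the compression by plots. Stretching factors
have since been computed for low-order solutions of the whole NLS hierarchy
\cite{hier1,hier2} and of the vector GNLSE \cite{lizhao}, and an infinite-order
focusing limit has been established for the hierarchy \cite{bjm}. Complex poles of
particular RWs have also been tracked \cite{chiu}. These works describe selected
solutions or limits. To our knowledge, a sharp compression law covering all orders
and all internal parameters has not been given, even for $\gamma_1=0$.

Our aim is to prove such a law. We measure compression at a real point by
\begin{equation}\label{rate}
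K(x,t)=\limsup_{k\to\infty}\left|\partial_t^kq(x,t)/k!\right|^{1/k},
\end{equation}
the reciprocal distance to the nearest singularity in complex time. Speeding up a
wave by some factor multiplies $K$ by that factor, and at first order $K$
reproduces the factor of Ref.~\cite{wph}. We show that the fundamental solution
dominates all others with the same eigenvalues in the complex domain, and hence has
the largest rate (Theorem~\ref{t1}). For RWs we compute this rate
(Theorem~\ref{t2}) and prove a sharp counterpart in real time (Theorem~\ref{t3}).

Section II writes the Darboux transformation (DT) as an orthogonal projection.
Section III proves the extremal property for breathers of any order, and Sec.~IV
derives the compression laws for RWs. Conclusions are drawn in Sec.~V, and the
large-order limit is proved in the Appendix.

\section{Lax Pair and matrix Darboux transformation}

Equation~\eqref{gnls} is the compatibility condition of $\Phi_x=M\Phi$ and
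$\Phi_t=N\Phi$ \cite{wph}, where
\[
M=\begin{pmatrix}-i\lambda&q\\-q^*&i\lambda\end{pmatrix},\qquad
N=\begin{pmatrix}iN_1(\lambda)&N_2(\lambda)\\
-N_2(\lambda^*)^*&-iN_1(\lambda)\end{pmatrix},
\]
\begin{align*}
N_1={}&|q|^2-2\lambda^2+\gamma_1\big[8\lambda^4-4|q|^2\lambda^2
+2i(qq_x^*-q_xq^*)\lambda+3|q|^4+q^*q_{xx}+qq^*_{xx}-|q_x|^2\big],\\
N_2={}&2q\lambda+iq_x+\gamma_1\big[-8q\lambda^3-4iq_x\lambda^2
+2(q_{xx}+2|q|^2q)\lambda+i(q_{xxx}+6|q|^2q_x)\big].
\end{align*}
We take the seed $q^{[0]}=c\,\ee^{i\rho}$, with $c>0$, $\rho=ax+bt$, and
$b=2c^2-a^2+\gamma_1(a^4-12a^2c^2+6c^4)$. Put $\mu=\lambda+a/2$ and
\[
p=2\lambda-a+\gamma_1\left[a^3-6ac^2+(4c^2-2a^2)\lambda+4a\lambda^2-8\lambda^3\right].
\]
Substitution shows that the eigenfunctions are
$\Phi_1=\ee^{i\rho/2}(\psi_++\psi_-)/\sqrt2$ and
$\Phi_2=\ee^{-i\rho/2}(\psi_+-\psi_-)/\sqrt2$, where
\begin{equation}\label{psi}
\binom{\psi_+}{\psi_-}=\ee^{(x+pt)X}\psi^0(\mu),\qquad
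X=-i\begin{pmatrix}0&\mu-ic\\ \mu+ic&0\end{pmatrix}.
\end{equation}

Choose eigenvalues $\mu_j=\lambda_j+a/2$, $j=1,\dots,n$, with
$\eta_j=\im\mu_j>0$. Let $\psi^0$ be any vector that is analytic and nonzero near
these points. For distinct eigenvalues, the $n$-fold DT \cite{matveev,guo,wph}
produces the solution
\begin{equation}\label{dt}
q=q^{[0]}+2\sum_{j,k}\Phi_1(\lambda_j)(\Gamma^{-1})_{jk}\Phi_2(\lambda_k)^*,\qquad
\Gamma_{jk}=\frac{i\,\Phi(\lambda_j)^\dagger\Phi(\lambda_k)}{\lambda_k-\lambda_j^*}.
\end{equation}

We need a form of Eq.~\eqref{dt} in which eigenvalues may coincide. In the spirit
of the method of operator identities \cite{sakhnovich}, let $d$ be the column with
entries $d_j=\sqrt{2\eta_j}$. Let $\Lambda$ be the lower triangular matrix with
$\Lambda_{jj}=\mu_j$ and $\Lambda_{jk}=id_jd_k$ for $j>k$. Then
\begin{equation}\label{lam}
\Lambda-\Lambda^\dagger=i\,dd^\dagger .
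\end{equation}
An eigenvector $r$ of $\Lambda$ has $d^\dagger r\ne0$, since otherwise
Eq.~\eqref{lam} would make its eigenvalue real. Define
\begin{equation}\label{proj}
F(x,t)=\binom{\psi_+(\Lambda)}{\psi_-(\Lambda)},\qquad
P=F(F^\dagger F)^{-1}F^\dagger .
\end{equation}
The $2n\times n$ matrix $F$ has rank $n$. Indeed, a nonzero kernel would be
invariant under $\Lambda$ and would contain an eigenvector, contrary to
$\psi(\mu_j)\ne0$. Thus $P$ is the orthogonal projection onto the range $W$ of $F$.

For distinct eigenvalues, normalize the eigenvectors by $d^\dagger r_k=1$.
Equation~\eqref{lam} gives $r_j^\dagger r_k=i/(\mu_k-\mu_j^*)$, so that
$r_j^\dagger F^\dagger Fr_k=\Gamma_{jk}$. Hence Eq.~\eqref{dt} becomes
\begin{equation}\label{sol}
q=\ee^{i\rho}u,\qquad u=c+\binom{d}{d}^{\!\dagger}P\binom{d}{-d}.
\end{equation}
This expression is smooth in the $\mu_j$. It therefore remains a solution when
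eigenvalues merge, and it equals the limit usually computed by Taylor expansion.
The choice $\psi^0=(1,0)^T$ defines the \emph{fundamental solution}
$q_F=\ee^{i\rho}u_F$, for which $q_F(0,0)=c+2\sum_j\eta_j$.

Below, scalar functions of $\mu$ are evaluated at $\Lambda$ without change of
notation. The resulting matrices commute with one another. When they act on both
blocks of $\mathbb C^{2n}$, they leave $W$ invariant. An important example is
$w=(\mu-ic)/(\mu+ic)$. Inserting $\Lambda=ic(1+w)(1-w)^{-1}$ in Eq.~\eqref{lam}
gives
\begin{equation}\label{wid}
2c\left(|f|^2-|wf|^2\right)=|d^\dagger(1-w)f|^2,\qquad f\in\mathbb C^n,
\end{equation}
so the operator norm satisfies $\|w\|\le1$.

\section{The $n$th-order breather and its extremal property}

In this section the eigenvalues are arbitrary and may repeat. For real $(y,s)$,
put $\vartheta=y+ps$, $h^2=\mu^2+c^2$, and
\[
C=\cosh(h\vartheta),\qquad D=(\mu+ic)\frac{\sinh(h\vartheta)}{h}.
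\]
Both functions are entire in $\mu$. Since $X^2=-h^2$,
\begin{equation}\label{exp}
\ee^{\pm i\vartheta X}=\begin{pmatrix}C&\pm wD\\ \pm D&C\end{pmatrix},\qquad
C^2-wD^2=1.
\end{equation}

Let $\mathcal B$ be the set of $(y,s)$ such that $C^\dagger C-D^\dagger D$ is
positive definite on the whole segment from the origin to $(y,s)$. It is an open,
centrally symmetric neighborhood of the origin, and it does not depend on $\psi^0$.
If a ray from the origin leaves $\mathcal B$, we call its first point outside
$\mathcal B$ an \emph{edge point}.

Wherever $C^\dagger C\ge D^\dagger D$, the equation $Cf=0$ implies $Df=0$, and then
$f=0$ by Eq.~\eqref{exp}. We can therefore define $S=DC^{-1}$, with $\|S\|<1$ in
$\mathcal B$ and $\|S\|=1$ at edge points. For $\|S\|<1$ we write
\begin{equation}\label{alpha}
\alpha(S)=d^\dagger(1+S)(1-S^\dagger S)^{-1}(1+S^\dagger)d
=\max_{f\ne0}\frac{|d^\dagger(1+S)f|^2}{|f|^2-|Sf|^2}.
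\end{equation}

\begin{theorem}\label{t1}
Every solution \eqref{sol} is holomorphic in the tube of points $(x+iy,t+is)$ with
$x,t$ real and $(y,s)\in\mathcal B$. There, $u$ lies in the closed disc with
diameter $[c-\alpha(wS),\,c+\alpha(S)]$, and
\begin{equation}\label{main}
|q(x+iy,t+is)|\le q_F(iy,is)=\ee^{-ay-bs}\left[c+\alpha(S)\right].
\end{equation}
At every edge point, $q_F(i\delta y,i\delta s)+q_F(-i\delta y,-i\delta s)\to\infty$
as $\delta\uparrow1$.
\end{theorem}

\begin{proof}
\emph{Continuation.} The projection \eqref{proj} is continued to complex arguments
by replacing $F^\dagger$ with $F(x^*,t^*)^\dagger$. Fix real $(x,t)$, write
$F=F(x,t)$, and set
\[
\Sigma=\begin{pmatrix}0&wS\\S&0\end{pmatrix},\qquad
H=1-\Sigma^\dagger\Sigma=
\begin{pmatrix}1-S^\dagger S&0\\0&1-(wS)^\dagger wS\end{pmatrix}.
\]
Equation~\eqref{exp} gives $F(x\pm iy,t\pm is)=(1\pm\Sigma)FC$, and therefore
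\begin{equation}\label{cont}
P(x+iy,t+is)=(1+\Sigma)FG^{-1}F^\dagger(1-\Sigma^\dagger),\qquad
G=F^\dagger(H+\Sigma-\Sigma^\dagger)F.
\end{equation}
In $\mathcal B$ we have $H>0$, because $\|w\|\le1$. The Hermitian part of $G$ is
$F^\dagger HF>0$, so $G$ is invertible and $q$ is holomorphic.

\emph{The disc.} We adapt Weyl's circle argument. Put
\[
z=\binom{(1+S)^\dagger d}{-(1+wS)^\dagger d},\qquad
z'=\binom{(1+S)^\dagger d}{(1+wS)^\dagger d},\qquad f=FG^{-1}F^\dagger z .
\]
Equations~\eqref{sol} and \eqref{cont} give $u-c=z'^\dagger f$. Since $f\in W$ and
$F^\dagger(H+\Sigma-\Sigma^\dagger)f=F^\dagger z$, we have
$f^\dagger(H+\Sigma-\Sigma^\dagger)f=f^\dagger z$. The real part of this identity
can be written as
\[
\left|H^{1/2}f-\tfrac12H^{-1/2}z\right|=\tfrac12\left|H^{-1/2}z\right|.
\]
Moreover, $z^\dagger H^{-1}z=z'^\dagger H^{-1}z'=\alpha(S)+\alpha(wS)$ and
$z'^\dagger H^{-1}z=\alpha(S)-\alpha(wS)$. The Cauchy--Schwarz inequality now gives
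\[
\left|u-c-\tfrac12[\alpha(S)-\alpha(wS)]\right|\le\tfrac12[\alpha(S)+\alpha(wS)],
\]
which is the stated disc. For the fundamental solution at $x=t=0$ we have
$F=(1,0)^T$ and $G=1-S^\dagger S$. Thus $u_F(iy,is)=c+\alpha(S)$.

\emph{The modulus.} For any $f\in\mathbb C^n$,
\[
d^\dagger(1+wS)f=d^\dagger(1+S)f-d^\dagger(1-w)Sf .
\]
We estimate the first term by Eq.~\eqref{alpha} and the second by
Eq.~\eqref{wid}:
\begin{align*}
|d^\dagger(1+wS)f|&\le\sqrt{\alpha(S)}\sqrt{|f|^2-|Sf|^2}
+\sqrt{2c}\sqrt{|Sf|^2-|wSf|^2}\\
&\le\sqrt{\alpha(S)+2c}\,\sqrt{|f|^2-|wSf|^2}.
\end{align*}
Hence $\alpha(wS)\le\alpha(S)+2c$, and the whole disc lies in
$|u|\le c+\alpha(S)$. Multiplication by $|\ee^{i\rho}|=\ee^{-ay-bs}$ proves
Eq.~\eqref{main}.

\emph{The edge.} Let $H_0=1-S^\dagger S$. By Eq.~\eqref{lam},
\[
H_0\Lambda-\Lambda^\dagger H_0=i\left(dd^\dagger-S^\dagger dd^\dagger S\right).
\]
At an edge point $H_0$ has a nonzero kernel. If $d^\dagger f=d^\dagger Sf=0$ held
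throughout this kernel, it would be invariant under $\Lambda$. It would then
contain an eigenvector orthogonal to $d$, which is impossible. Fix a null vector
$f$ for which one of the two numbers is nonzero. Reversing $(y,s)$ changes $S$ to
$-S$. Along the ray, Eq.~\eqref{alpha} and the parallelogram law give
\[
\alpha(S)+\alpha(-S)\ge
2\,\frac{|d^\dagger f|^2+|d^\dagger Sf|^2}{|f|^2-|Sf|^2},
\]
and the right side diverges at the edge point.
\end{proof}

At $y=s=0$, Eq.~\eqref{main} is the known height bound $|q|\le c+2\sum_j\eta_j$.
The new information concerns the shape of the wave. Define
$1/\kappa=\sup\{s:(0,s)\in\mathcal B\}$. By Theorem~\ref{t1},
\begin{equation}\label{kappa}
K(x,t)\le\kappa\quad\text{for every $\psi^0$ and all real $(x,t)$},
\end{equation}
with equality for $q_F$ at the origin. Thus the highest solution with given
eigenvalues is also the most compressed one. Cauchy's inequality also controls each
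derivative separately, uniformly in $\psi^0$:
\[
|\partial_t^kq(x,t)|\le k!\,\delta^{-k}\max_{|s|\le\delta}q_F(0,is),\qquad
0<\delta<1/\kappa .
\]

As an example, take the first-order breather plotted in Ref.~\cite{wph}, with $a=0$
and $\mu_1=i\eta$, $\eta>c$. Here $S$ is a number, and solving $|S|=1$ gives
\[
\kappa=\frac{4\eta\sqrt{\eta^2-c^2}\;|1+2\gamma_1(c^2+2\eta^2)|}
{\operatorname{arcosh}(\eta/c)} .
\]
In the RW limit $\eta\to c$ this tends to $4c^2|1+6\gamma_1c^2|$.

\section{Higher-order Rogue Waves}

We now set $a=0$, $\mu_1=\dots=\mu_n=ic$, and $g=\gamma_1c^2$, keeping $c$ fixed.
Then $u$ is rational in $x$ and $t$. The solutions with $\psi^0_+(ic)\ne0$ are the
RWs of order $n$. Their $n$ complex parameters, which include the position, are
the first $n$ Taylor coefficients of $\psi^0_-/\psi^0_+$ at $ic$. The fundamental,
triangular, and circular patterns of Ref.~\cite{wph} are special cases.

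In this case $d=\sqrt{2c}\,(1,\dots,1)^T$, and $w$ is the nilpotent shift matrix.
We identify vectors with polynomials in $w$ of degree less than $n$. Functions of
$w$ then act by multiplication modulo $w^n$, that is, as lower triangular Toeplitz
matrices. With $w=\zeta^2$ and $U=(1+w)/(1-w)$, we have $h=2ic\zeta/(1-\zeta^2)$
and $p=2ic[(1+2g)U+4gU^3]$. For odd $m$, the coefficients of $\zeta^m$ in
$\zeta U/(1-\zeta^2)$ and $\zeta U^3/(1-\zeta^2)$ are $m$ and $(m^3+5m)/6$. Hence
\begin{equation}\label{beta}
hp=-4c^2Y(\zeta),\qquad Y(\zeta)=\sum_{m\ \mathrm{odd}}\beta_m\zeta^m,\qquad
\beta_m=m+\tfrac23\,g\,m(m^2+8).
\end{equation}
At $y=0$, the matrix $S$ is the Toeplitz matrix of
$-\zeta^{-1}\tanh[4c^2sY(\zeta)]$. We write $\kappa_n$ for the constant in
Eq.~\eqref{kappa}. Some statements below require
\begin{equation}\label{range}
g\ge0\qquad\text{or}\qquad g\le-\tfrac16 ,
\end{equation}
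which includes all the cases plotted in Ref.~\cite{wph}.

\begin{theorem}\label{t2}
(a) For every real $g$, the greatest compression rate of an RW of order $n$ is
\begin{equation}\label{kn}
\kappa_n=8c^2\max_R\frac{|(1+6g)R(0)-4gR'(0)|}
{\int_0^1|R(\tau)|(1-\tau)^{-1/2}\,d\tau},
\end{equation}
where $R$ runs over the nonzero real polynomials of degree less than $n$. In
particular, $\kappa_n$ is convex in $\gamma_1$.

(b) On each half-line in \eqref{range}, $\kappa_n$ increases strictly with $|g|$
and with $n$. If in addition $\kappa_n>0$, then $K(x,t)=\kappa_n$ holds only when
$u$ is the translate of $u_F$ centered at $(x,t)$.

(c) As $n\to\infty$, uniformly in $g\in\mathbb R$,
\begin{equation}\label{asym}
\kappa_n=32c^2n^2\,\mathcal L\!\left(1,\tfrac83gn^2\right)\left[1+O(1/n)\right],
\qquad
\mathcal L(\nu_1,\nu_3)=\sup_f\frac{|\nu_1f'(0)-\nu_3f'''(0)|}{\int_{\mathbb R}|f|}.
\end{equation}
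Here $f$ runs over the nonzero odd real entire functions of exponential type at
most $1$ that are integrable on the real line.
\end{theorem}

\begin{proof}
(a) We use Schur's theorem \cite{schur}. A lower triangular Toeplitz matrix has
norm less than $1$ if and only if its first column consists of the initial Taylor
coefficients of a function $f$ analytic in the unit disc with $\sup|f|<1$.

Let $s>0$. We claim that $\|S\|<1$ if and only if there is an odd analytic function
$\tilde Y$ in the disc such that
\begin{equation}\label{strip}
\tilde Y=4c^2sY+O(\zeta^{2n+1}),\qquad \sup|\im\tilde Y|<\pi/4 .
\end{equation}
If $\|S\|<1$, apply Schur's theorem to $-S$ and take
$\tilde Y=\operatorname{artanh}[\zeta f(\zeta^2)]$. Conversely, given $\tilde Y$,
replace it by
\[
\tilde Y(\delta\zeta)+4c^2s\sum_{m<2n}(1-\delta^m)\beta_m\zeta^m ,
\]
with $\delta<1$ close to $1$. This preserves \eqref{strip} and makes $\tilde Y$
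analytic on the closed disc. Since $|\tanh z|<1$ for $|\im z|<\pi/4$, the maximum
principle gives $\sup|\zeta^{-1}\tanh\tilde Y|<1$. This proves the claim.

Problem \eqref{strip} is a classical moment problem \cite{ak}. By averaging
$\tilde Y$ with $\tilde Y(\zeta^*)^*$, we may assume that its Taylor coefficients
are real. Through the Poisson integral, such functions correspond to bounded real
functions $\chi(\theta)=\im\tilde Y(\ee^{i\theta})$ on $(0,\pi)$ that are symmetric
about $\pi/2$ and satisfy
\[
\int_0^\pi\chi(\theta)\sin m\theta\,d\theta=2\pi c^2s\beta_m,\qquad
m=1,3,\dots,2n-1.
\]
The symmetry can be dropped, because symmetrizing $\chi$ preserves these moments
and does not increase $\sup|\chi|$. Let $\mathcal T_n$ be the real span of these
$n$ sines. For $\phi=\sum b_m\sin m\theta\in\mathcal T_n$, put
\begin{equation}\label{ell}
\ell(\phi)=\sum\beta_mb_m=\left(1+\tfrac{16}3g\right)\phi'(0)-\tfrac23g\,\phi'''(0).
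\end{equation}
By the Hahn--Banach theorem, the least value of $\sup|\chi|$ is
$2\pi c^2s\max_\phi|\ell(\phi)|/\int_0^\pi|\phi|$. Comparison with $\pi/4$ gives
\begin{equation}\label{trig}
\kappa_n=8c^2\max_{0\ne\phi\in\mathcal T_n}
\frac{|\ell(\phi)|}{\int_0^\pi|\phi|\,d\theta}.
\end{equation}
The substitution $\phi=\sin\theta\,R(\sin^2\theta)$ turns this into
Eq.~\eqref{kn}. A maximum of moduli of affine functions of $g$ is convex.

(b) Let $R$ have $R(0)\ne0$ and roots $\tau_k$. Define
\[
\tilde R(\tau)=|R(0)|\prod_k(1-\tau/\tilde\tau_k),\qquad
\tilde\tau_k=|\re\tau_k|+i\im\tau_k .
\]
This polynomial is real, and it satisfies $|\tilde R|\le|R|$ on $[0,1]$,
$\tilde R(0)=|R(0)|$, and $-\tilde R'(0)\ge|R'(0)|$. If $R(0)=0$, one of $\pm R$
has the same properties.

Under \eqref{range}, the numbers $1+6g$ and $g$ never have opposite signs. The
maximum in Eq.~\eqref{kn} may therefore be restricted to $R(0)\ge0\ge R'(0)$, where
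the numerator equals
\[
|1+6g|\,R(0)+4|g|\,|R'(0)| .
\]
Both coefficients increase strictly with $|g|$, and hence so does $\kappa_n$.
Replacing $R$ by $(1-\tau)R$ lowers the denominator and does not lower the
numerator. Thus $\kappa_{n+1}>\kappa_n$ whenever $\kappa_n>0$. The only case with
$\kappa_n=0$ is $n=1$, $g=-1/6$, and there $\kappa_2>0$.

Suppose now that $K(x,t)=\kappa_n>0$. The Taylor series in time has a singularity
on its circle of convergence. By Theorem~\ref{t1}, it must lie at
$t\pm i/\kappa_n$. At this point the matrix $G$ in Eq.~\eqref{cont} is singular and
$H\ge0$, so $W$ contains a vector $f\ne0$ with $f^\dagger Hf=0$.

The matrix $wS$ is the matrix $S$ of order $n-1$ bordered by zeros, and it vanishes
when $n=1$. Since $\kappa_{n-1}<\kappa_n$, we have $\|wS\|<1$. It follows that
$f=(f_+,0)^T$ with $|Sf_+|=|f_+|$. If $f_+(0)$ were zero, we could write
$f_+=w\hat f$ with $|\hat f|=|f_+|$, and then $|Sf_+|=|wS\hat f|<|f_+|$. Hence
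$f_+(0)\ne0$. The invariance of $W$ under $w$ now gives
$W=\mathbb C^n\oplus\{0\}$, which is the subspace of the fundamental solution at
its center.

Part (c) is proved in the Appendix.
\end{proof}

For $n=1$, Eq.~\eqref{kn} gives $\kappa_1=4c^2|1+6g|$. For $n=2$, the condition
$\|S\|=1$ shows that $\kappa_2=4c^2/T$, where $T$ is the least positive root of
\[
\left|(3+34g)T-\tfrac13(1+6g)^3T^3\right|=1-(1+6g)^2T^2 .
\]
These values of $T$ give zeros, at $x=0$ and $t=\pm iT/(4c^2)$, of the second-order
denominator in Ref.~\cite{wph}. At $g=0$ we obtain $T=1-4\sin(\pi/18)$. At
$g=-1/12$ we obtain $\kappa_2=\kappa_1$, so part (b) does not extend to all $g$.

Equation~\eqref{asym} contains two regimes:
\[
\kappa_n\sim32\,\mathcal L(1,0)\,c^2n^2\quad(\gamma_1=0),\qquad
\kappa_n\sim\tfrac{256}3\,\mathcal L(0,1)\,|\gamma_1|c^4n^4\quad(\gamma_1\ne0).
\]
The exponents agree with the scalings of the infinite-order limits in
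Refs.~\cite{blm,bjm}. Here they hold for the maximum over all internal parameters.
The first-order factor $1+6g$ thus greatly underestimates the compression at high
order, and even weak higher-order terms dominate once $n^2|\gamma_1|c^2\gg1$.

Since $u$ is rational, $\kappa_n$ also has a spectral meaning. At every fixed $x$,
the frequency spectrum of $u$ is $O(\ee^{-\delta|\Omega|})$ for all
$\delta<1/\kappa_n$. For the fundamental wave at $x=0$, no $\delta>1/\kappa_n$ is
possible.

Next, we show that the fundamental wave is also extremal in real time.

\begin{theorem}\label{t3}
Under \eqref{range}, every RW of order $n$ satisfies, at all real $(x,t)$,
\begin{equation}\label{utt}
|u_{tt}|\le A_n=128\,c^5\sum_{k=1}^nk^4\left[1+\tfrac23g(2k^2+7)\right]^2 .
\end{equation}
Equality holds at the center of the fundamental wave. If $g\ne-1/6$, it holds only
at the center of a translate of this wave.
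\end{theorem}

\begin{proof}
\emph{Reduction to a norm.} By Eqs.~\eqref{psi} and \eqref{beta}, $F_t=VF$ with
\[
V=\begin{pmatrix}0&wZ\\Z&0\end{pmatrix},\qquad
Z=4ic^2\sum_{k\ge0}\beta_{2k+1}w^k .
\]
Put $Q=1-P$ and $E=QVP$, so that $P_t=E+E^\dagger$. The matrix $V^2=wZ^2$ leaves
$W$ invariant, and hence $QV^2P=0$. Differentiating $E$ and using this identity, we
obtain $E_t=EE^\dagger-E^\dagger E-2EPVP$. For any constant vector $v$, completing
the square gives
\begin{equation}\label{ptt}
v^\dagger P_{tt}v=2|E^\dagger v-PVPv|^2-2|VPv|^2\ge-2|VPv|^2 .
\end{equation}

For real $\nu$, take the unit vector $j=(\cos\frac\nu2,\,i\sin\frac\nu2)^T$ and
$v=(j_1d,\,j_2d)^T$. The invariance of $W$ gives
$\operatorname{tr}[P(\Lambda\oplus\Lambda)]=\operatorname{tr}\Lambda$, so
Eq.~\eqref{lam} implies
$\operatorname{tr}[P(dd^\dagger\oplus dd^\dagger)]=2nc$. Equation~\eqref{sol} then
yields $\re[\ee^{-i\nu}(u-c)]=2v^\dagger Pv-2nc$, and therefore
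\begin{equation}\label{red}
-\re\left(\ee^{-i\nu}u_{tt}\right)\le4|VPv|^2 .
\end{equation}

\emph{The structure of $Pv$.} We use the wandering-vector argument behind the
Beurling--Lax theorem \cite{lax}. Regard $r=Qv/\sqrt{2c}$ as a
$\mathbb C^2$-valued polynomial of degree less than $n$, and form the untruncated
polynomial $f=j-(1-w)r$. Since $v\equiv\sqrt{2c}\,j/(1-w)$, we have
\[
Pv\equiv\sqrt{2c}\,\frac{f}{1-w}\pmod{w^n}.
\]
We claim that $|f|=1$ on the unit circle. Let $\langle\cdot,\cdot\rangle$ be the
inner product of coefficient sequences. The complement $W^\perp\subset\mathbb
C^{2n}$ is invariant under the backward shift
$\varphi\mapsto[\varphi-\varphi(0)]/w$. For $\varphi\in W^\perp$ we have
$\langle r,\varphi\rangle=j^\dagger\varphi(1)$, and thus
\[
\langle f,\varphi\rangle=j^\dagger\varphi(0)-j^\dagger\varphi(1)
+j^\dagger[\varphi(1)-\varphi(0)]=0 .
\]
It follows that $w^kf\perp W^\perp$ for all $k\ge0$. Since $r\in W^\perp$, for
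$k\ge1$ we get
\[
\langle w^kf,f\rangle=\langle w^kf,j\rangle-\langle w^kf,r\rangle
+\langle w^{k-1}f,r\rangle=0 .
\]
Hence $|f|$ is constant on the circle. It equals $1$ because $f(1)=j$.

\emph{The estimate.} Write $f=(f_+,f_-)^T$ and $\tilde f=(wf_-,f_+)^T$. Then
$|\tilde f|=1$ on the circle, and
\[
VPv\equiv\sqrt{2c}\,\big[(1-w)Z\big]\,\frac{\tilde f}{(1-w)^2}\pmod{w^n}.
\]
The coefficient of $w^k$ in $\tilde f/(1-w)^2$ is $k+1$ times a Fej\'er mean of
$\tilde f$ at $w=1$. Its norm is at most $k+1$, since the Fej\'er kernel is
nonnegative. Apart from the factor $4ic^2$, the coefficients of $(1-w)Z$ are
\[
\beta_1=1+6g,\qquad \beta_{m+2}-\beta_m=2+4g(m^2+2m+4),\quad m=1,3,\dots
\]
Under \eqref{range} they are all nonnegative or all nonpositive. The norm of each
coefficient of $VPv$ is therefore at most its value for a constant $\tilde f$. For
the coefficient of $w^{k-1}$, this value is
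\[
4c^2\sqrt{2c}\,|\beta_1+\beta_3+\dots+\beta_{2k-1}|
=4c^2\sqrt{2c}\;k^2\left|1+\tfrac23g(2k^2+7)\right| .
\]
Summing the squares gives $4|VPv|^2\le A_n$. Since $\nu$ is arbitrary,
Eq.~\eqref{red} proves Eq.~\eqref{utt}.

\emph{Equality.} For the fundamental wave at the origin, take $\nu=0$. Then $Pv=v$,
$f=(1,0)^T$, and $E^\dagger v=PVPv=0$, so every step above is an equality.
Conversely, let $|u_{tt}|=A_n$ and $\beta_1\ne0$, and choose $\nu$ so that the left
side of Eq.~\eqref{red} equals $A_n$. Equality in the term $k=1$ forces
$|f_+(0)|=1$. Then $f$ is constant and $f_-=0$, so $W$ contains $(d,0)^T$. By
invariance under $w$, we get $W=\mathbb C^n\oplus\{0\}$.
\end{proof}

The first two constants are
\[
A_1=128c^5(1+6g)^2,\qquad A_2=128c^5\left[(1+6g)^2+16(1+10g)^2\right].
\]
For fixed $g>0$, the ratio $[A_n(g)/A_n(0)]^{1/2}$ equals $1+6g$ at first order. It
is strictly larger at every higher order, and it is asymptotic to
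$\frac{4\sqrt5}{9}gn^2$ as $n\to\infty$.

Theorem~\ref{t3} also limits how fast any peak can disappear. Suppose that
$|q(x,\cdot)|$ has a local maximum $q_0>0$ at time $t_0$, and let
$\nu=\arg u(x,t_0)$. The function $\re(\ee^{-i\nu}u)$ has zero time derivative at
$t_0$. Taylor's formula therefore gives
\[
|q(x,t)|\ge q_0-\tfrac12A_n(t-t_0)^2 .
\]
The amplitude thus stays at or above $q_0/2$ for a time of at least
$2\sqrt{q_0/A_n}$. For large $n$ and a peak whose height is comparable to
$(2n+1)c$, this time is of the same order as $1/\kappa_n$.

\section{Conclusions}

We have turned the compression effect observed for low-order solutions of the GNLSE
into sharp statements valid at every order. Among all Darboux solutions with given
eigenvalues, the fundamental one has the greatest modulus in the complex tube and
the greatest compression rate. For RWs this rate is given by Eq.~\eqref{kn}. It
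increases strictly with $\gamma_1\ge0$, and it crosses over from $n^2$ to $n^4$
growth according to Eq.~\eqref{asym}. Equation~\eqref{utt} gives the corresponding
sharp bound in real time. All three theorems include the NLS equation as the case
$\gamma_1=0$.

Some questions remain open. We have not found the best bound on $|u_{tt}|$ for
$-1/6<\gamma_1c^2<0$, although Theorems~\ref{t1}, \ref{t2}(a), and \ref{t2}(c) hold
there. The lifetime bound is not claimed to be optimal, and we have not evaluated
$\mathcal L$ in closed form.

\section*{Appendix: THE LARGE-ORDER LIMIT}

We prove Theorem~\ref{t2}(c) by periodization, as in the known limit relations for
Bernstein--Nikolskii constants \cite{levin,ganzburg}. The function $\mathcal L$ is
a norm on $\mathbb R^2$. It is finite because Fourier inversion gives
$|f^{(k)}(0)|\le\pi^{-1}\int|f|$. It is nondegenerate because the pairs
$(f'(0),f'''(0))$ span $\mathbb R^2$. If the type $1$ in its definition is replaced
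by $\sigma$, the supremum becomes $\mathcal L(\sigma^2\nu_1,\sigma^4\nu_3)$. We
write $\operatorname{sinc}\theta=\sin\theta/\theta$.

For the upper bound, take $\phi\in\mathcal T_n$ and put
$f=\phi\operatorname{sinc}^2$, which has type at most $2n+1$. Since $|\phi|$ has
period $\pi$ and $\sum_k\operatorname{sinc}^2(\theta+k\pi)=1$, we have
$\int_{\mathbb R}|f|=\int_0^\pi|\phi|$. Also $\phi'(0)=f'(0)$ and
$\phi'''(0)=f'''(0)+2f'(0)$. Equations~\eqref{ell} and \eqref{trig} give
\[
\kappa_n\le8c^2\,\mathcal L\left((1+4g)(2n+1)^2,\ \tfrac23g(2n+1)^4\right).
\]

For the lower bound, let $n\ge2$, and let $f$ be odd, real, integrable, and of type
at most $2n-3$. Put
\[
\phi(\theta)=\sum_{k\in\mathbb Z}(-1)^kf(\theta+k\pi)\operatorname{sinc}^4(\theta+k\pi).
\]
The series converges locally uniformly for complex $\theta$, because $f$ is bounded
on horizontal strips. The Fourier transform of $f\operatorname{sinc}^4$ is
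continuous and vanishes outside $(-2n-1,2n+1)$. By Poisson summation,
$\phi\in\mathcal T_n$. Moreover, $\int_0^\pi|\phi|\le\int_{\mathbb R}|f|$. The terms
with $k\ne0$ vanish to fourth order at $\theta=0$, so $\phi'(0)=f'(0)$ and
$\phi'''(0)=f'''(0)-4f'(0)$. Hence
\[
\kappa_n\ge8c^2\,\mathcal L\left((1+8g)(2n-3)^2,\ \tfrac23g(2n-3)^4\right).
\]

In both bounds, the argument of $\mathcal L$ differs from $4n^2(1,\frac83gn^2)$ by
$O(n+|g|n^3)$. The norm of $4n^2(1,\frac83gn^2)$ is comparable to $n^2+|g|n^4$. The
relative error is therefore $O(1/n)$ uniformly in $g$, which proves
Eq.~\eqref{asym}.

\end{document}
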